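# Injectivity of the Radon transform on compact Lie groups by one lowering identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ilmavirta proved that a function or distribution on a nontrivial compact connected Lie group is determined by its integrals over closed geodesics, unless the group is $S^1$ or $S^3$. We give a short, self-contained proof. One identity for the lowering operator of $\mathfrak{su}(2)$, used twice, replaces both the classification of groups of rank one and the injectivity theorem for $SO(3)$. The only harmonic analysis needed is the uniqueness theorem for ordinary Fourier series.

## 1. The theorem

Let $G$ be a compact connected Lie group with a bi-invariant metric, identity $e$ and Lie algebra $\mathfrak g$. Let $\Gamma$ be the set of nontrivial smooth homomorphisms $\mathbb R/\mathbb Z\to G$. The closed geodesics, parametrized with period one, are the curves $t\mapsto x\gamma(t)$ with $x\in G$ and $\gamma\in\Gamma$. The Radon transform of $f\in C^\infty(G)=C^\infty(G;\mathbb C)$ is the family $Rf=(R_\gamma f)_{\gamma\in\Gamma}$, where

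$$R_\gamma f(x)=\int_0^1 f(x\gamma(t))\,dt .$$

Replacing $\gamma(t)$ by $\gamma(-t)$ does not change $R_\gamma$. By invariance of Haar measure, therefore, $\int_G (R_\gamma f)\varphi=\int_G f\,R_\gamma\varphi$. So $R_\gamma$ extends to distributions by $(R_\gamma f)(\varphi)=f(R_\gamma\varphi)$. These are the definitions of [I1].

**Theorem** (Ilmavirta [I1, Theorem 1.1]). *Let $G\neq\{e\}$ be a compact connected Lie group with a bi-invariant metric. The following are equivalent.*

1. *$R$ is injective on smooth functions.*
2. *$R$ is injective on distributions.*
3. *$G$ is isomorphic to neither $S^1$ nor $S^3$.*

### Earlier work

The problem goes back to Funk [F] on the sphere. Tori were treated in [S], [AR] and [I2]. Grinberg proved injectivity on continuous functions for compact semisimple groups other than $SU(2)$; for this work I rely on the account in [I1, Remark 1.3].

The proof of the full theorem in [I1] starts from injectivity on tori of dimension at least two and transfers it to every group containing such a torus. It then quotes the classification of compact groups to reduce to $S^1$, $S^3$ and $SO(3)$, and quotes injectivity on $SO(3)$ from Hielscher's thesis [Hi, Theorem 3.3]. Distributions are handled with an approximate identity.

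There are related results on symmetric spaces. Helgason [He] gave an inversion formula. Klein, Thorbergsson and Verhóczki [KTV] proved injectivity on irreducible simply connected compact symmetric spaces other than spheres, using only the shortest closed geodesics. Their proof rests on Funk's theorem, root systems and Helgason spheres. Grinberg and Jackson [GJ] used the Peter–Weyl theorem and highest weights to find the kernel of the transform over maximal flats. Their result covers $S^3$ and $SO(3)$.

### What is new

The contribution of this note is the proof. We let $\mathfrak g$ act on the kernel of $R$ and deduce directly from a nonzero kernel that $G$ is $S^1$ or $S^3$. The two substantial results quoted in [I1] are each replaced by one application of the lemma in Section 2.

| Task | In [I1] | Here |
|---|---|---|
| Pass to distributions | Convolution and a limit | Translates of one test function |
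| Exclude rank at least two | Torus theorem and restriction to cosets | One Fourier coefficient |
| Determine the groups of rank one | Quoted classification | The lemma, applied inside $\mathfrak g$ |
| Exclude $SO(3)$ | Quoted from [Hi] | The lemma, applied to $\ker R$ |

One could also argue through irreducible representations, as [I3] does for finite groups. That route uses the Peter–Weyl theorem, the list of groups of rank one and the weights of the representations of $SO(3)$. The proof below needs none of these, nor Funk's theorem or spherical harmonics. It proves the full theorem, but does not produce an inversion formula.

The individual ideas are classical. The lemma is the ladder computation from the theory of angular momentum; Guillemin and Kazhdan [GK] use an identity of the same kind on negatively curved surfaces. Step 3 is a form of the usual root string argument. The fact that a character of a torus of dimension at least two is trivial on some circle is also the basis of the torus case in [I1] and [I2].

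### Background used

Besides Haar measure, linear algebra and calculus, we use three textbook facts. For the first and third, see [BtD, Chapter I] and [W, Chapter 3].

* A compact connected abelian Lie group is a torus $\mathbb R^n/\mathbb Z^n$.
* A nonzero continuous function on a torus has a nonzero Fourier coefficient.
* If $H$ is simply connected and $G$ is connected, an isomorphism of their Lie algebras is the differential of a covering homomorphism $H\to G$, whose kernel is central.

## 2. The lowering lemma

We use the commutation relations

$$[X,Y]=Z,\qquad [Y,Z]=X,\qquad [Z,X]=Y. \tag{$*$}$$

A real number $\lambda$ is called a *weight* of an operator $X$ if $Xv=i\lambda v$ for some $v\ne0$.

**Lemma.** *Let $V$ be a complex inner product space, not necessarily complete or finite-dimensional. Let $X,Y,Z:V\to V$ be skew-Hermitian operators satisfying $(*)$. If $\lambda\ge0$ is a weight of $X$, then so is its fractional part $\lambda-\lfloor\lambda\rfloor$.*

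*Proof.* It suffices to show that if $\lambda>0$ is a weight, then so is $\lambda-1$. Let $Xv=i\lambda v$ with $v\neq0$, and put $w=(Y+iZ)v$. Since $[X,Y+iZ]=-i(Y+iZ)$, we have $Xw=i(\lambda-1)w$. The adjoint of $Y+iZ$ is $-Y+iZ$, and $(-Y+iZ)(Y+iZ)=-Y^2-Z^2-iX$. Hence

$$\|w\|^2=\|Yv\|^2+\|Zv\|^2+\lambda\|v\|^2>0. \qquad\square$$

We apply the lemma to two actions of $\mathfrak g$. The first is the adjoint action on $\mathfrak g\otimes\mathbb C$, which is skew-Hermitian because the metric is bi-invariant. The second is the action on $C^\infty(G)$ by left-invariant vector fields,

$$Af(x)=\frac{d}{ds}\Big|_{s=0}f(x\exp sA),$$

which is skew-Hermitian for the $L^2$ inner product because Haar measure is right-invariant. In both cases, complex conjugation turns a vector of weight $\lambda$ into one of weight $-\lambda$.

## 3. Proof of the theorem

**(2) ⇒ (1).** Smooth functions are distributions.

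**(1) ⇒ (3).** Let $G$ be the group of unit complex numbers or of unit quaternions. Every $\gamma\in\Gamma$ has the form $\gamma(t)=\cos 2\pi nt+q\sin2\pi nt$, with $n\geq1$ an integer and $q$ an imaginary unit. Thus $\int_0^1\gamma(t)\,dt=0$, and the nonzero function $f(x)=\operatorname{Re}x$ satisfies $Rf=0$.

**(3) ⇒ (2).** Suppose that $Rf=0$ for a distribution $f\ne0$. We show that $G$ is $S^1$ or $S^3$. Put

$$N=\{u\in C^\infty(G): Ru=0\}.$$

The space $N$ is closed under complex conjugation. It is also closed under right translations, because $x\gamma(t)g=xg\cdot g^{-1}\gamma(t)g$ and $g^{-1}\gamma g\in\Gamma$. Differentiating under the integral sign shows that $\mathfrak g$ maps $N$ into $N$.

**Step 1.** *For every torus $T\subset G$ there are a nonzero $u\in N$ and a character $\chi$ of $T$ such that $u(xh)=\chi(h)u(x)$ for all $x\in G$ and $h\in T$.*

Choose $\varphi\in C^\infty(G)$ with $f(\varphi)\ne0$. Set $\varphi_x(y)=\varphi(yx^{-1})$ and $F(x)=f(\varphi_x)$. Then $F$ is smooth and $F(e)\neq0$. Since $\varphi_{x\gamma(t)}(y)=\varphi_x(y\gamma(-t))$, we have

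$$R_\gamma F(x)=f(R_\gamma\varphi_x)=0$$

for all $\gamma\in\Gamma$. So $F\in N$.

Some Fourier coefficient of $F|_T$ is nonzero. Thus, for some character $\chi$ of $T$, the function

$$u(x)=\int_T F(xh)\,\overline{\chi(h)}\,dh$$

satisfies $u(e)\neq0$. It lies in $N$ by Fubini's theorem, since every right translate of $F$ does. A change of variable gives $u(xh)=\chi(h)u(x)$.

**Step 2.** *Any two commuting elements of $\mathfrak g$ are linearly dependent.*

If $A,B\in\mathfrak g$ commute and are independent, the closure of $\exp(\mathbb RA+\mathbb RB)$ is a torus $T\cong\mathbb R^n/\mathbb Z^n$ with $n\geq2$. Take $u$ and $\chi(h)=e^{2\pi i k\cdot h}$, $k\in\mathbb Z^n$, from Step 1. Choose $m\in\mathbb Z^n\setminus\{0\}$ with $k\cdot m=0$. Then $\chi=1$ along the circle $\gamma(t)=tm$. Hence $u=R_\gamma u=0$, a contradiction.

If $\dim G=1$, then $G\cong S^1$ and we are done. Assume from now on that $\dim G>1$.

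**Step 3.** *The algebra $\mathfrak g$ has a basis $X,Y,Z$ satisfying $(*)$.*

Fix $X\in\mathfrak g\setminus\{0\}$. By Step 2, the skew-symmetric operator $\operatorname{ad}X$ has kernel $\mathbb RX\ne\mathfrak g$. It therefore has a positive weight on $\mathfrak g\otimes\mathbb C$. Rescale $X$ so that the least positive weight is $1$, and write a corresponding eigenvector as $Y-iZ$ with $Y,Z\in\mathfrak g$. Then

$$[X,Y]=Z,\qquad [Z,X]=Y,$$

and $Y$ and $Z$ are both nonzero. The Jacobi identity gives $[X,[Y,Z]]=0$, so $[Y,Z]=cX$ for some real $c$. Moreover,

$$c\,|X|^2=\langle[Y,Z],X\rangle=\langle Z,[X,Y]\rangle=|Z|^2>0 .$$

Dividing $Y$ and $Z$ by $\sqrt c$ gives $(*)$. The vectors $X,Y,Z$ are independent, since $X$, $Y-iZ$ and $Y+iZ$ have distinct weights.

Their span is a subalgebra, so its orthogonal complement $\mathfrak m$ is invariant under $\operatorname{ad}X$, $\operatorname{ad}Y$ and $\operatorname{ad}Z$. If $\mathfrak m\ne0$, then $\operatorname{ad}X$ has a weight $\lambda\ge0$ on $\mathfrak m\otimes\mathbb C$. By the lemma, it then has a weight in $[0,1)$ on that space. This weight cannot be $0$, because $\ker\operatorname{ad}X=\mathbb RX$. It cannot lie in $(0,1)$, by the scaling of $X$. Hence $\mathfrak m=0$.

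**Step 4.** *The group $G$ is isomorphic to $S^3$.*

The quaternions $\mathbf i/2,\mathbf j/2,\mathbf k/2$ form a basis of the Lie algebra of $S^3$ and satisfy $(*)$. Sending them to $X,Y,Z$ defines a covering homomorphism $p:S^3\to G$. Its kernel lies in the centre $\{\pm1\}$, and $p(-1)=p(e^{\pi\mathbf i})=\exp 2\pi X$. It remains to show that $\exp2\pi X\ne e$.

Suppose that $\exp 2\pi X=e$. Then $\gamma(t)=\exp(2\pi tX)$ belongs to $\Gamma$. Step 1, applied to the image of $\gamma$, gives a nonzero $u\in N$ and an integer $n$ with

$$u(x\gamma(t))=e^{2\pi int}u(x).$$

Thus $Xu=inu$. Replacing $u$ by $\bar u$ if necessary, we may assume $n\geq0$. The lemma, applied to $V=N$, now gives a nonzero $v\in N$ with $Xv=0$. This $v$ is constant along each curve $t\mapsto x\gamma(t)$, so $v=R_\gamma v=0$, a contradiction.

Therefore $p$ is an isomorphism, and the theorem is proved. $\blacksquare$

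**Remark.** The disconnected case mentioned in the abstract of [I1] follows at once. Each $R_\gamma$ acts separately on the components of the group and commutes with left translations. So on a compact Lie group of positive dimension, $R$ is injective exactly when the identity component is neither $S^1$ nor $S^3$.
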